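\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rk}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kF}{\mathfrak{F}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\rg}{\operatorname{rk}}
\newcommand{\dH}{d_{\mathrm{Hur}}}

\title{Distances between minimal factorizations of the $n$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
We study the two classical metrics on minimal factorizations of the $n$-cycle, and compare each of them with an explicit function of the partial products. For the Hurwitz distance, we prove an analogue of the Diaconis--Graham inequality: up to an absolute constant, it is the sum of the Cayley distances between partial products of the same length. For the orthoscheme distance, which Brady and McCammond conjectured to be CAT(0), we show that the standard embedding into a building has distortion of order exactly $\sqrt{\log n}$. For the $\ell^p$ version with $1<p<\infty$, the order is $(\log n)^{1-1/p}$. Thus the conjecture, which we do not settle, holds up to a factor $O(\sqrt{\log n})$ in the sense of quadratic metric inequalities, and no rank-preserving map to a modular lattice can remove this factor. The upper bounds come from two planar inequalities for noncrossing partitions, and the lower bound from the failure of Young's integral at the critical exponent.
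\end{abstract}

\section{Introduction}

\subsection{Model and motivation}

For a permutation $g$ of $[n]=\{1,\ldots,n\}$, let $\|g\|$ be $n$ minus the number of cycles of $g$. This is the least number of transpositions whose product is $g$. A \emph{minimal factorization of the $n$-cycle} is a sequence of cycles $(\tau_1,\ldots,\tau_k)$ with product $(1\,2\cdots n)$ and $\sum_i\|\tau_i\|=n-1$. We write $\kF_n$ for the set of those which consist of transpositions.

Féray and Kortchemski \cite{FK}, for transpositions, and Thévenin \cite{The}, for cycles with weights of stable type, read the factors one at a time and draw them in the disk. A factorization becomes a growing family of noncrossing polygons, and they obtain scaling limits for it. These theorems describe a single factorization. Our subject is the space formed by all these processes, and the question is how far apart two of them are. There are two classical distances. Both are defined as an infimum over paths, and to our knowledge no formula is known for either.

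Let $\NC_n$ be the lattice of noncrossing partitions of $[n]$, ordered by refinement, with minimum $\hat0$ and maximum $\hat1$. Its rank function is $\rg P=n-|P|$, where $|P|$ is the number of blocks. The cycles of the partial products $\tau_1\cdots\tau_j$ form a chain in $\NC_n$, and this identifies $\kF_n$ with the set of maximal chains \cite{Bia}.

\paragraph*{The Hurwitz distance}
A Hurwitz move replaces two consecutive transpositions $(a,b)$ by $(b,bab)$ or by $(aba,a)$. Equivalently, it changes exactly one element of the maximal chain. Let $\dH(f,f')$ be the least number of moves leading from $f$ to $f'$. Adin and Roichman \cite{AR} showed that the resulting graph has radius $\binom{n-1}{2}$, and Heller and Schwer \cite{HS} embedded it in the chamber graph of a spherical building. Our first result estimates the distance between any two given vertices.

\begin{thm}\label{thm:hurwitz}
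Let $f,f'\in\kF_n$, and let $\sigma_k,\sigma_k'$ be the products of their first $k$ factors. Then
\[
\frac12\sum_{k=1}^{n-1}\|\sigma_k^{-1}\sigma_k'\|\ \leq\ \dH(f,f')\ \leq\ 48\sum_{k=1}^{n-1}\|\sigma_k^{-1}\sigma_k'\| .
\]
\end{thm}

In particular, the Hurwitz distance can be approximated within a constant factor in $O(n^2)$ operations. When all factors commute, the analogous statement is the comparison between the number of inversions and Spearman's footrule, due to Diaconis and Graham \cite{DG}. Here the factors are conjugated as they move, and their chords are not allowed to cross.

\paragraph*{The orthoscheme distance}
Now let the factors arrive at real times. The resulting processes form the set $X_n$ of nondecreasing right-continuous maps $x:\R\to\NC_n$ which equal $\hat0$ near $-\infty$ and $\hat1$ near $+\infty$. For $1\leq i\leq n-1$, set $T_i(x)=\inf\{t:\rg x(t)\geq i\}$, so that a cycle of length $\ell$ contributes $\ell-1$ equal times.

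The processes with values in a given maximal chain form a \emph{cell}, which $x\mapsto(T_i(x))_i$ identifies with $\{T_1\leq\cdots\leq T_{n-1}\}\subset\R^{n-1}$. Give each cell the $\ell^p$ metric, and let $d_p(x,y)$ be the infimum of the lengths of polygonal paths from $x$ to $y$. The processes whose times lie in $[0,1]$ form, for $p=2$, the \emph{orthoscheme complex} of $\NC_n$. Since times can be rescaled and truncated, nothing below depends on whether one works in this complex or in $X_n$. See \cite{DM} for the description by weighted factorizations and \cite{HHP} for $\ell^p$ metrics.

The main open problem about this space is the conjecture of Brady and McCammond \cite[Conjecture 8.4]{BM} that $(X_n,d_2)$ is CAT(0). It would imply that all braid groups are CAT(0). Published proofs cover $n\leq5$ \cite{BM}, $n=6$ \cite{HKS} and $n=7$ \cite{Jeo}; see \cite{PV} for a recent account. The evidence offered in \cite[Remark 8.5]{BM}, which is also the starting point of \cite{HKS}, is an embedding of $X_n$ in a building. We determine how much this embedding distorts distances.

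\subsection{Coding a minimal factorization by subspaces}

To a partition $P$ of $[n]$, associate the subspace $V_P\subset\R^n$ spanned by the vectors $e_i-e_j$ with $i,j$ in the same block. Its dimension is $\rg P$. A process $x\in X_n$ thus becomes a filtration of the hyperplane $V_{\hat1}$.

Two filtrations always have a common adapted basis. Hence, given $x,y\in X_n$, there are a basis $(v_i)$ of $V_{\hat1}$ and real numbers $a_i,b_i$ such that
\begin{equation}\label{eq:basis}
V_{x(t)}=\operatorname{span}\{v_i:a_i\leq t\},\qquad V_{y(t)}=\operatorname{span}\{v_i:b_i\leq t\}.
\end{equation}
We call the numbers $|a_i-b_i|$ the \emph{displacements} of $(x,y)$, list them as $D_1\geq\cdots\geq D_{n-1}$, and set
\[
\delta_p(x,y)=\Big(\sum_i D_i^p\Big)^{1/p}.
\]
The displacements do not depend on the basis. They can be computed by counting cycles in quotients of partial products (Section \ref{ssec:rho}).

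The metric $\delta_2$ makes sense for all filtrations. With it, they form the product of $\R$ with the cone over a spherical building, which is a CAT(0) space (see \cite[Section 7]{CCHO}). The inequality $\delta_p\leq d_p$ always holds.

\begin{ex}
Take $n=4$. Let $x$ join $1$ to $3$ at time $0$, let $y$ join $2$ to $4$ at time $0$, and let both jump to $\hat1$ at time $1$. The displacements are $1,1,0$. The segment from $x$ to $y$ in the building uses the crossing partition $\{\{1,3\},\{2,4\}\}$, so a path in $X_4$ has to make a detour.
\end{ex}

Our main result gives the largest possible cost of such detours.

\begin{thm}\label{thm:main}
Let $1<p<\infty$ and $1/p+1/q=1$.
\begin{itemize}
\item[(i)] For all $n\geq2$ and all $x,y\in X_n$,
\[
\delta_p(x,y)\ \leq\ d_p(x,y)\ \leq\ 160\,q\sum_{i=1}^{n-1}\frac{D_i}{i^{1/q}}\ \leq\ 160\,q\,(1+\log n)^{1/q}\,\delta_p(x,y).
\]
\item[(ii)] There is $c_p>0$ such that, for all $n\geq2$, some distinct $x,y\in X_n$ satisfy
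\[
d_p(x,y)\geq c_p(\log n)^{1/q}\,\delta_p(x,y).
\]
\end{itemize}
\end{thm}

For $p=2$, the distortion is therefore of order $\sqrt{\log n}$, whereas a comparison with the $\ell^\infty$ metric only bounds it by $\sqrt n$. The following consequence is immediate from (i) and the fact that $\delta_2$ is the restriction of a CAT(0) metric.

\begin{cor}\label{cor:quadratic}
Let $\alpha_{ij},\beta_{ij}\geq0$ be such that $\sum\alpha_{ij}d(x_i,x_j)^2\leq\sum\beta_{ij}d(x_i,x_j)^2$ for all finite families of points $(x_i)$ in all CAT(0) spaces. Then, for all points $x_i$ of $X_n$,
\[
\sum\alpha_{ij}\,d_2(x_i,x_j)^2\leq 320^2(1+\log n)\sum\beta_{ij}\,d_2(x_i,x_j)^2 .
\]
\end{cor}

This applies for instance to Enflo's cube inequalities and to the discrete Wirtinger inequalities, uniformly in the number of points.

\begin{rk}
We do not prove or disprove the Brady--McCammond conjecture, which amounts to having the factor $1$ in Corollary \ref{cor:quadratic}. Theorem \ref{thm:main} (ii) shows that a comparison of distances with the building cannot give even a bounded factor. Proposition \ref{prop:modular} shows the same for every other modular lattice.
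\end{rk}

\subsection{Two planar inequalities}

For arbitrary partitions $P,Q$ of $[n]$, let $P\sqcup Q$ be their finest common coarsening, so that $V_{P\sqcup Q}=V_P+V_Q$. The symbols $\vee$ and $\wedge$ are reserved for the join and the meet in $\NC_n$. The meet is the usual common refinement. Define
\[
\rho(P,Q)=|Q|-|P\sqcup Q|=\dim V_P-\dim(V_P\cap V_Q).
\]

The lattice operations of $\NC_n$ are unstable, since adding one chord to a partition may force a large number of blocks to merge. The next two lemmas bound these effects in terms of $\rho$, with constants independent of $n$. All our upper bounds rest on them.

\begin{lem}[Joins]\label{lem:join}
Let $P\leq P'$ and $Q\leq Q'$ in $\NC_n$. Then
\[
\rho(P\vee Q,\,P'\sqcup Q')\leq\rho(P,Q')+\rho(Q,P').
\]
\end{lem}

\begin{lem}[Meets]\label{lem:meet}
Let $P,Q,Q'\in\NC_n$ with $Q\leq Q'$, and set $M=P\wedge Q'$. Then
\[
\rg(Q\vee M)-\rg M\leq3\rho(Q,M)+2\rho(Q',P).
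\]
\end{lem}

\paragraph*{Notations}
For $x,y\in X_n$, we write $x\leq y$ if $x(t)\leq y(t)$ for all $t$. From now on $1<p<\infty$ is fixed and $q$ is its conjugate exponent.

\paragraph*{Outline of the paper}
Section \ref{sec:nc} gathers the properties of $\rho$ and $\delta_p$ and proves the two lemmas. Theorem \ref{thm:hurwitz} is proved in Section \ref{sec:hurwitz}. Section \ref{sec:upper} constructs the short paths needed for Theorem \ref{thm:main} (i), and Section \ref{sec:lower} constructs the pair of factorizations in Theorem \ref{thm:main} (ii).

\section{Noncrossing partitions and their coding by subspaces}\label{sec:nc}

\subsection{Cycles, blocks and displacements}\label{ssec:rho}

The quantity $\rho(P,Q)$ is the dimension of the image of $V_P$ in $\R^n/V_Q$. It is therefore nondecreasing in $P$ and nonincreasing in $Q$, it vanishes exactly when $P\leq Q$, and
\begin{equation}\label{eq:triangle}
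\rho(P,R)\leq\rho(P,Q)+\rho(Q,R).
\end{equation}

\paragraph*{The incidence map}
Let $P,Q\in\NC_n$, and place the points of $[n]$ in order on a circle. Draw each block of $P$ as a star inside the circle and each block of $Q$ as a star outside. This can be done without crossings. We obtain a planar bipartite graph whose vertices are the blocks, with one edge through each point of $[n]$.

Let $\sigma,\sigma'$ be the permutations whose cycles are the blocks of $P,Q$, taken in increasing order. The graph has $|P\sqcup Q|$ components, and the faces of these components are the cycles of $\sigma^{-1}\sigma'$. Euler's formula, applied to each component, gives
\begin{equation}\label{eq:euler}
\|\sigma^{-1}\sigma'\|=|P|+|Q|-2|P\sqcup Q|=\rho(P,Q)+\rho(Q,P).
\end{equation}
This identity is known from the theory of meandric systems, where $\|\sigma^{-1}\sigma'\|$ is also identified with the distance in the Hasse diagram of $\NC_n$ \cite{Hal,Sav,GNP}. Since $\rho(P,Q)-\rho(Q,P)=\rg P-\rg Q$, it expresses $\rho$ through numbers of cycles.

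\paragraph*{Displacements}
For $x,y\in X_n$ and $\lambda\geq0$, define
\[
A_{x,y}(\lambda)=\int_\R\rho\big(y(t),x(t+\lambda)\big)\,dt .
\]
In the basis \eqref{eq:basis}, the integrand is the number of $i$ with $b_i\leq t<a_i-\lambda$. Hence
\begin{equation}\label{eq:A}
A_{x,y}(\lambda)=\sum_i(a_i-b_i-\lambda)_+,\qquad A_{x,y}(\lambda)+A_{y,x}(\lambda)=\sum_i(D_i-\lambda)_+ .
\end{equation}
This shows that the displacements do not depend on the basis. It also gives
\begin{equation}\label{eq:delta}
\delta_p(x,y)^p=p(p-1)\int_0^\infty\lambda^{p-2}\big(A_{x,y}(\lambda)+A_{y,x}(\lambda)\big)\,d\lambda .
\end{equation}

The following fact is standard for buildings. We recall the argument.

\begin{lem}\label{lem:easy}
We have $\delta_p\leq d_p$.
\end{lem}

\begin{proof}
On each cell, $\delta_p$ is the $\ell^p$ metric, so it suffices to check the triangle inequality for $\delta_p$. Let $u(x,y)$ be the nonincreasing rearrangement of the numbers $(a_i-b_i)_+$. By \eqref{eq:A}, the sum of its first $r$ terms is $\min_{\lambda\geq0}(r\lambda+A_{x,y}(\lambda))$. By \eqref{eq:triangle},
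\[
A_{x,z}(\lambda+\mu)\leq A_{x,y}(\lambda)+A_{y,z}(\mu).
\]
Thus $u(x,z)$ is weakly majorized by $u(x,y)+u(y,z)$, and so $\|u(x,z)\|_p\leq\|u(x,y)\|_p+\|u(y,z)\|_p$. As $\delta_p(x,y)^p=\|u(x,y)\|_p^p+\|u(y,x)\|_p^p$, Minkowski's inequality in $\R^2$ concludes the proof.
\end{proof}

\subsection{Proof of the planar inequalities}

\begin{proof}[Proof of Lemma \ref{lem:join}]
Set $W=P'\sqcup Q'$. Each block of $P$ or $Q$ lies in a block of $W$. Call a block of $W$ \emph{bad} if it contains a block of $P$ meeting at least two blocks of $Q'$, or a block of $Q$ meeting at least two blocks of $P'$.

A bad block of the first kind contains a block of $P\sqcup Q'$ made of at least two blocks of $Q'$. There are therefore at most $\rho(P,Q')$ of them. In the same way, there are at most $\rho(Q,P')$ bad blocks of the second kind.

Draw the convex hulls of all the blocks of $P$ and $Q$ in the same disk. The connected components of their union define a noncrossing partition which is coarser than $P$ and $Q$, hence coarser than $P\vee Q$. Two of these hulls meet only if the blocks share a point, or if they are crossing blocks $B\in P$ and $B'\in Q$.

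Suppose that such a crossing pair lies in two different blocks of $W$. If $B$ were contained in a block of $Q'$, this block would cross the block of $Q'$ which contains $B'$. That is impossible, so the block of $W$ containing $B$ is bad. By symmetry, so is the one containing $B'$.

Only bad blocks are therefore merged when we pass from $W$ to $(P\vee Q)\sqcup W$. The number of blocks decreases by at most the number of bad blocks, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:meet}]
Call a block of $Q'$ \emph{active} if it contains a block of $Q$ which meets at least two blocks of $M$. Let $m$ be the number of active blocks. Since $M\leq Q'$, each active block contains a different nontrivial merger of $Q\sqcup M$, and so $m\leq\rho(Q,M)$.

Let $Q^*$ be obtained from $M$ by merging all the blocks inside each active block. This partition is noncrossing, because $Q'$ and $M$ are, and it is coarser than $Q$ and $M$. Thus
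\[
\rg(Q\vee M)-\rg M\leq\rg Q^*-\rg M=E-m,
\]
where $E$ is the number of intersecting pairs formed by an active block and a block of $P$.

These pairs are the edges of a simple bipartite graph $G$. Its vertices are the $m$ active blocks and the, say, $k$ blocks of $P$ which meet them. It is a subgraph of the incidence map of $(P,Q')$, hence planar, and so $E\leq2(m+k)$.

Moreover $G$ has at most $m$ components, and the blocks of $P$ in one component are merged in $P\sqcup Q'$. Therefore $k-m\leq\rho(Q',P)$. We obtain $E-m\leq3m+2\rho(Q',P)$.
\end{proof}

\section{The Hurwitz distance}\label{sec:hurwitz}

In this section, maximal chains are indexed by rank. The strategy is to compare both factorizations with a chain passing through the joins of their partial products. This is done by the following lemma.

\begin{lem}\label{lem:sweep}
Let $(P_k)$ and $(Z_k)$ be maximal chains of $\NC_n$. Let $w_0,\ldots,w_{n-1}$ be nonnegative integers with $w_0=w_{n-1}=0$, such that $k\mapsto k+w_k$ is nondecreasing and $P_k\leq Z_{k+w_k}$ for all $k$. Then the Hurwitz distance between the two chains is at most $16\sum_kw_k$.
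\end{lem}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:hurwitz}]
Write $\ell_k=\|\sigma_k^{-1}\sigma_k'\|$. A Hurwitz move changes a single partial product, and multiplies it by two transpositions. It thus changes $\sum_k\ell_k$ by at most $2$, which gives the lower bound.

Let $(P_k)$ and $(Q_k)$ be the chains of $f$ and $f'$. As $P_k$ and $Q_k$ have the same rank, \eqref{eq:euler} gives $\rho(P_k,Q_k)=\rho(Q_k,P_k)=\ell_k/2$. Hence $\rg(P_k\sqcup Q_k)=k+\ell_k/2$. Lemma \ref{lem:join}, with $P=P'=P_k$ and $Q=Q'=Q_k$, yields
\[
w_k:=\rg(P_k\vee Q_k)-k\leq\tfrac32\,\ell_k .
\]
The partitions $P_k\vee Q_k$ form a nondecreasing sequence, so they all belong to some maximal chain $(Z_k)$, and $Z_{k+w_k}=P_k\vee Q_k$. Apply Lemma \ref{lem:sweep} to $(P_k)$ and then to $(Q_k)$. We get $\dH(f,f')\leq32\sum_kw_k\leq48\sum_k\ell_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sweep}]
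We use two published facts. Every interval of $\NC_n$ is a product of lattices $\NC_{m_i+1}$ \cite[Theorem 9.29]{NS}, and the Hurwitz graph of $\NC_{m_i+1}$ has radius $\binom{m_i}{2}$ \cite{AR}.

Consider an interval of rank $m=\sum_im_i$. A maximal chain of this interval is a shuffle of maximal chains of the factors, and at most $\sum_{i<j}m_im_j$ moves undo the shuffle. It is therefore within $\binom m2$ moves of a fixed chain. Consequently,
\begin{equation}\label{eq:diam}
\text{two maximal chains of an interval of rank $m$ are at most $m^2$ moves apart.}
\end{equation}

If $w_k=0$, then $P_k=Z_k$. We may thus work separately between two consecutive zeros $a<b$ of $w$, and we may assume that $b-a\geq2$. Define $l_0=b$ and, as long as $l_i>a$,
\[
l_{i+1}=\max\{k:\ a\leq k<l_i,\ k+w_k\leq l_i\},\qquad g_i=l_i-l_{i+1}.
\]
Note that $l_1=b-1$. The sequence stops at $l_{r+1}=a$ for some $r\geq1$. Set $l_{r+2}=a$ and $g_{r+1}=0$.

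By construction $P_{l_{i+1}}\leq Z_{l_i}$ for $0\leq i\leq r+1$. Choose a maximal chain $C^i$ of $[P_a,P_b]$ which follows $P$ up to rank $l_{i+1}$ and follows $Z$ from rank $l_i$ on. Then $C^0$ follows $P$ throughout and $C^{r+1}$ follows $Z$ throughout.

The chains $C^i$ and $C^{i+1}$ differ only inside the interval $[P_{l_{i+2}},Z_{l_i}]$, which has rank $g_i+g_{i+1}$. By \eqref{eq:diam}, and since $g_0=1\leq g_1$, the total number of moves needed is at most
\[
\sum_{i=0}^r(g_i+g_{i+1})^2\leq4\sum_{i=0}^rg_i^2\leq8\sum_{i=1}^rg_i^2 .
\]

Fix $1\leq i\leq r$. We have $w_{l_i}\geq1$ because $a<l_i<b$. For $l_{i+1}<k<l_i$, the maximality of $l_{i+1}$ gives $w_k\geq l_i-k+1$. Hence
\[
\sum_{l_{i+1}<k\leq l_i}w_k\geq1+2+\cdots+g_i\geq g_i^2/2,
\]
and the lemma follows by summation.
\end{proof}

\section{Short paths between two factorizations}\label{sec:upper}

The proof of Theorem \ref{thm:main} (i) has two steps. We first treat ordered pairs $x\leq y$, by moving the two processes towards each other at successive dyadic scales. We then reduce the general case to this one by taking a join. The decomposition by scales is modelled on real interpolation between $\ell^1$ and $\ell^\infty$ \cite{BL}.

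\begin{prop}\label{prop:ordered}
If $x\leq y$ in $X_n$, then
\[
d_p(x,y)\leq10\sum_{j\in\Z}2^{j/q}A_{x,y}(2^j)^{1/p}.
\]
\end{prop}

Its proof is deferred to Section \ref{ssec:ordered}.

\subsection{Proof of Theorem \ref{thm:main} (i)}

The first inequality is Lemma \ref{lem:easy}, and the last one is Hölder's inequality. It remains to prove the middle one.

Let $x,y\in X_n$. Set $A=A_{x,y}+A_{y,x}$ and $z(t)=x(t)\vee y(t)$, so that $z\in X_n$, $x\leq z$ and $y\leq z$. Fix $\lambda\geq0$ and $t\in\R$, and let $W=x(t+\lambda)\sqcup y(t+\lambda)$. As $x(t+\lambda)\leq x(t+2\lambda)$, we have
\[
\rho\big(W,x(t+2\lambda)\big)=\rho\big(y(t+\lambda),x(t+2\lambda)\big).
\]
Combining \eqref{eq:triangle} with Lemma \ref{lem:join}, we get
\[
\rho\big(z(t),x(t+2\lambda)\big)\leq\rho\big(x(t),y(t+\lambda)\big)+\rho\big(y(t),x(t+\lambda)\big)+\rho\big(y(t+\lambda),x(t+2\lambda)\big).
\]
Integration in $t$ gives $A_{x,z}(2\lambda)\leq2A(\lambda)$. By symmetry, $A_{y,z}(2\lambda)\leq2A(\lambda)$. Proposition \ref{prop:ordered} then yields
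\begin{equation}\label{eq:forty}
d_p(x,y)\leq d_p(x,z)+d_p(y,z)\leq40\sum_{j\in\Z}2^{j/q}A(2^j)^{1/p}.
\end{equation}

Let $N(\lambda)=\#\{i:D_i>\lambda\}$. By \eqref{eq:A},
\[
A(2^j)=\int_{2^j}^\infty N(\lambda)\,d\lambda\leq\sum_{k\geq j}2^kN(2^k).
\]
Use the subadditivity of $u\mapsto u^{1/p}$, and then the bound $1-2^{-1/q}\geq1/(2q)$. This gives
\[
\sum_j2^{j/q}A(2^j)^{1/p}\leq\frac1{1-2^{-1/q}}\sum_k2^kN(2^k)^{1/p}\leq4q\int_0^\infty N(\lambda)^{1/p}\,d\lambda .
\]
Finally,
\[
\int_0^\infty N(\lambda)^{1/p}\,d\lambda=\sum_iD_i\big(i^{1/p}-(i-1)^{1/p}\big)\leq\sum_iD_i\,i^{-1/q}.
\]
Together with \eqref{eq:forty}, this proves the result. \qed

\subsection{The case of ordered pairs}\label{ssec:ordered}

For $x\leq y$, we call
\[
G(x,y)=\int_\R\big(\rg y(t)-\rg x(t)\big)\,dt=\sum_i\big(T_i(x)-T_i(y)\big)
\]
the \emph{gap} of the pair. It vanishes only when $x=y$. The first lemma treats a single scale.

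\begin{lem}\label{lem:onescale}
Assume that $x(t)\leq y(t)\leq x(t+\lambda)$ for all $t$. Then $d_p(x,y)\leq\lambda^{1/q}G(x,y)^{1/p}$.
\end{lem}

\begin{proof}
For $0\leq s\leq\lambda$, set $z_s(t)=y(t)\wedge x(t+s)$. Then $z_s\in X_n$, $z_0=x$ and $z_\lambda=y$.

Each jump of $z_s$ occurs at a jump time of $y$, or at a jump time of $x$ shifted by $-s$. The relative order of these times changes at finitely many values of $s$. Between two such values, $z_s$ runs through a fixed chain, and each $T_i(z_s)$ is affine in $s$ with slope $0$ or $-1$. At such a value $s_0$, we have $z_s(t)\to z_{s_0}(t)$ as $s\to s_0$, for all but finitely many $t$. So $(z_s)$ is a polygonal path in $X_n$.

Let $m(s)$ be the number of slopes equal to $-1$. Then $\int_0^\lambda m(s)\,ds=G(x,y)$. The length of the path is $\int_0^\lambda m(s)^{1/p}\,ds$, and Hölder's inequality gives the claim.
\end{proof}

The second lemma says that moving each process by at most $\lambda$ leaves a gap controlled by the displacements larger than $\lambda$. Both processes are moved, and this is what makes Lemma \ref{lem:meet} applicable.

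\begin{lem}\label{lem:step}
Let $x\leq y$ and $\lambda>0$. Define
\[
x'(t)=y(t)\wedge x(t+\lambda),\qquad y'(t)=x'(t)\vee y(t-\lambda).
\]
Then $x',y'\in X_n$ and $x\leq x'\leq y'\leq y$. Moreover,
\[
d_p(x,x')+d_p(y',y)\leq2\lambda^{1/q}G(x,y)^{1/p}\qquad\text{and}\qquad G(x',y')\leq5A_{x,y}(\lambda).
\]
\end{lem}

\begin{proof}
The first assertions are clear from the definitions. We have $x'(t)\leq x(t+\lambda)$ and $y(t)\leq y'(t+\lambda)$, and both $G(x,x')$ and $G(y',y)$ are at most $G(x,y)$. The bound on the distances thus follows from Lemma \ref{lem:onescale}.

Now apply Lemma \ref{lem:meet} with $P=x(t+\lambda)$, $Q=y(t-\lambda)$ and $Q'=y(t)$. Then $M=x'(t)\geq x(t)$, so that
\[
\rg y'(t)-\rg x'(t)\leq3\rho\big(y(t-\lambda),x(t)\big)+2\rho\big(y(t),x(t+\lambda)\big).
\]
Integrating in $t$ gives the bound on the gap.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ordered}]
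Fix an integer $j_0$ and set $(x_{j_0},y_{j_0})=(x,y)$. For $j\geq j_0$, let $(x_{j+1},y_{j+1})$ be obtained from $(x_j,y_j)$ by Lemma \ref{lem:step} with $\lambda=2^j$.

We have $x\leq x_j\leq y_j\leq y$. By monotonicity of $\rho$, this implies $A_{x_j,y_j}\leq A_{x,y}$, so the constants do not accumulate from one scale to the next:
\[
G(x_{j+1},y_{j+1})\leq5A_{x,y}(2^j)\qquad\text{for all }j\geq j_0 .
\]
In particular $x_j=y_j$ for $j$ large. Summing the distances travelled by the two processes, we obtain
\[
d_p(x,y)\leq2\cdot2^{j_0/q}G(x,y)^{1/p}+2\sum_{j\geq j_0}2^{(j+1)/q}\big(5A_{x,y}(2^j)\big)^{1/p}.
\]
Let $j_0\to-\infty$ and use $2\cdot2^{1/q}\cdot5^{1/p}\leq10$.
\end{proof}

\begin{rk}
The distortion is bounded at both ends of the range of $p$. For $p=1$, the path of Lemma \ref{lem:onescale} has length $G(x,y)$, so the bound $A_{x,z}(0)\leq2A(0)$ gives $d_1\leq4\delta_1$. For $p=\infty$, the path $s\mapsto x(\cdot+s)\wedge y(\cdot+D_1-s)$, where $0\leq s\leq D_1$, gives $d_\infty=\delta_\infty$.
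\end{rk}

\section{Two factorizations that the building brings too close}\label{sec:lower}

We now prove Theorem \ref{thm:main} (ii). The first process draws parallel chords at times given by a rough function $h$. The second one performs the same mergers on each side but omits the chords. The distance in the building is governed by the crossing numbers of $h$, while the distance in $X_n$ is at least an integral $\int h\,dg$. We choose for $h$ and $g$ the lacunary series which show that Young's condition for the existence of this integral is sharp \cite{You}.

\subsection{Construction}

Since $d_p\geq\delta_p$, we may assume that $n\geq8$. Set $J=\lfloor\log_2n\rfloor-2$ and $m=2^{J+1}$, so that $2m\leq n$. For $\theta\in[0,1]$, define
\[
h(\theta)=\sum_{j=0}^{J-1}2^{-j/p}\cos(2\pi2^j\theta),\qquad g(\theta)=\sum_{j=0}^{J-1}2^{-j/q}\sin(2\pi2^j\theta).
\]
Bound the increment of the $j$-th cosine or sine by $\min(2,2\pi2^j|\theta-\theta'|)$ and sum over $j$. This gives a constant $K$, depending only on $p$, such that
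\begin{equation}\label{eq:holder}
|h(\theta)-h(\theta')|\leq K|\theta-\theta'|^{1/p},\qquad|g(\theta)-g(\theta')|\leq K|\theta-\theta'|^{1/q}.
\end{equation}

A \emph{run at level $t$} is a maximal interval of integers contained in $\{u\in[m]:h(u/m)\leq t\}$. For a run $R$, let $\bar R=\{n+1-u:u\in R\}$ be its mirror image. Set $t_*=1+\max h$. We define $x,y\in X_n$ as follows:
\begin{itemize}
\item for $t<t_*$, the blocks of $y(t)$ are the sets $R\cup\bar R$, where $R$ is a run at level $t$, and all other points are singletons;
\item for $t<t_*$, the partition $x(t)$ is obtained from $y(t)$ by splitting each $R\cup\bar R$ into $R$ and $\bar R$;
\item for $t\geq t_*$, $x(t)=y(t)=\hat1$.
\end{itemize}

\begin{lem}\label{lem:close}
We have $\delta_p(x,y)\leq C(1+\log n)^{1/p}$, where $C$ depends only on $p$.
\end{lem}

\begin{lem}\label{lem:far}
We have $d_p(x,y)\geq2J/(3K)$.
\end{lem}

As $J$ is of order $\log n$, these two lemmas prove Theorem \ref{thm:main} (ii).

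\subsection{The distance in the building}

\begin{proof}[Proof of Lemma \ref{lem:close}]
Since $x\leq y$, we have $A_{y,x}=0$. Fix $\lambda>0$. The quantity $\rho(y(t),x(t+\lambda))$ vanishes if $t+\lambda\geq t_*$. Otherwise it is the number of runs at level $t+\lambda$ which contain a point $u$ with $h(u/m)\leq t$. In particular it vanishes unless $\min h\leq t<t_*-\lambda$. This range has length at most $K+1$, and it is empty when $\lambda\geq K+1$.

Consider such a run, different from $[m]$. It has a neighbour $u'\in[m]$ with $h(u'/m)>t+\lambda$. Between $u/m$ and $u'/m$, there is an open interval on which $t<h<t+\lambda$, and at whose endpoints $h$ takes the two values $t$ and $t+\lambda$. By \eqref{eq:holder}, its length is at least $(\lambda/K)^p$.

The intervals attached to different runs are disjoint. So are those attached to different values of $t$ in a progression $t_0+\lambda\Z$. The total number of these runs over the progression is therefore at most $(K/\lambda)^p$. Integrate over $t_0\in[0,\lambda)$ and add the contribution of the run $[m]$. We get
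\[
A_{x,y}(\lambda)\leq K^p\lambda^{1-p}+(K+1)\mathbf{1}_{\lambda<K+1}\leq C'\lambda^{1-p},\qquad C'=K^p+(K+1)^p.
\]
By \eqref{eq:A}, $A_{x,y}(D_i/2)\geq iD_i/2$. Hence $D_i^p\leq2^pC'/i$, and the lemma follows by summing over $i$.
\end{proof}

\subsection{The distance in $X_n$}

We exhibit a Lipschitz function on $X_n$ which separates $x$ from $y$.

\begin{proof}[Proof of Lemma \ref{lem:far}]
Call a block $B$ of $P\in\NC_n$ \emph{long} if it meets both $[m]$ and $[n]\setminus[m]$. Its \emph{span} is the smallest interval of integers containing $B\cap[m]$. Two long blocks have disjoint spans, since otherwise they would cross. Let $U(P)$ be the union of the spans.

The set $U(P)$ is nondecreasing in $P$. If $Q$ is obtained from $P$ by merging two blocks, then $U(Q)\setminus U(P)$ is either empty, or equal to the span of the new block minus at most two spans of $P$. In both cases it is a disjoint union of at most three intervals.

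For $u\in[m]$, set $s_u=g(u/m)-g((u-1)/m)$, and define
\[
F(P)=\sum_{u\in U(P)}s_u,\qquad\Phi(z)=\int_\R F(z(t))\,dt\quad(z\in X_n).
\]
The integral is well defined because $F(\hat0)=0$ and $F(\hat1)=g(1)-g(0)=0$. On the cell of a maximal chain $(P_i)$,
\[
\Phi(z)=-\sum_{i=1}^{n-1}T_i(z)\big(F(P_i)-F(P_{i-1})\big).
\]

The sets $U(P_i)\setminus U(P_{i-1})$ are disjoint, and each consists of at most three intervals. For an interval $I$, \eqref{eq:holder} gives $|\sum_{u\in I}s_u|^q\leq K^q|I|/m$. Consequently,
\[
\sum_i|F(P_i)-F(P_{i-1})|^q\leq3^{q-1}K^q .
\]
So $\Phi$ is $3K$-Lipschitz on every cell, and therefore on $(X_n,d_p)$.

It remains to evaluate $\Phi$ at $x$ and $y$. The process $x$ has no long block before $t_*$, so $\Phi(x)=0$. For $t<t_*$, we have $U(y(t))=\{u:h(u/m)\leq t\}$. Using $\sum_us_u=0$, we find
\[
\Phi(y)=\sum_{u=1}^ms_u\big(t_*-h(u/m)\big)=-\sum_{u=1}^ms_u\,h(u/m).
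\]
Set $\omega_j=2\pi2^j/m$, which lies in $(0,\pi/2]$. Then
\[
s_u=\sum_{j=0}^{J-1}2^{-j/q}\Big((1-\cos\omega_j)\sin(\omega_ju)+\sin\omega_j\,\cos(\omega_ju)\Big).
\]
The orthogonality of the discrete Fourier modes and the bound $\sin\omega_j\geq2\omega_j/\pi$ give
\[
|\Phi(y)|=\frac m2\sum_{j=0}^{J-1}2^{-j}\sin\omega_j\geq2J .
\]
This proves the lemma.
\end{proof}

\subsection{Other modular lattices}

The orthoscheme complex of any modular lattice of finite rank is CAT(0) \cite[Section 7]{CCHO}. One could hope that another choice of lattice gives a smaller distortion. The same pair $(x,y)$ rules this out.

Let $\mathcal M$ be a modular lattice of finite rank. Let $\varphi:\NC_n\to\mathcal M$ be an order-preserving map which sends $\hat0$ and $\hat1$ to the bounds of $\mathcal M$ and satisfies $\rg\varphi(P)=r\rg P$ for some fixed $r\geq1$. It induces a map on processes which multiplies the lengths of all polygonal paths by $r^{1/p}$.

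Two chains of $\mathcal M$ generate a distributive sublattice, in which the images of two processes are joined by a straight segment \cite[Section 7]{CCHO}. Its length $\delta_p^{\mathcal M}$ is given by \eqref{eq:delta}, with $\rho(P,Q)$ replaced by
\[
\rho^{\mathcal M}(P,Q)=\rg\big(\varphi(P)\vee\varphi(Q)\big)-\rg\varphi(Q).
\]

\begin{prop}\label{prop:modular}
For all such $\mathcal M$ and $\varphi$, the pair $(x,y)$ constructed above satisfies
\[
r^{1/p}\,d_p(x,y)\geq c_p(\log n)^{1/q}\,\delta_p^{\mathcal M}(x,y).
\]
\end{prop}

\begin{proof}
For $\lambda\geq0$, the partition $W=y(t)\sqcup x(t+\lambda)$ is noncrossing. Indeed, either it equals $\hat1$, or it is obtained from $x(t+\lambda)$ by merging some runs with their mirror images. Thus $\varphi(W)$ is defined, and it lies above $\varphi(y(t))$ and $\varphi(x(t+\lambda))$. It follows that
\[
\rho^{\mathcal M}\big(y(t),x(t+\lambda)\big)\leq r\,\rho\big(y(t),x(t+\lambda)\big).
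\]
Also $\rho^{\mathcal M}(x(t),y(t+\lambda))=0$, because $x\leq y$. By \eqref{eq:delta}, $\delta_p^{\mathcal M}(x,y)\leq r^{1/p}\delta_p(x,y)$, and Lemmas \ref{lem:close} and \ref{lem:far} conclude the proof.
\end{proof}

\end{document}
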